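\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\def\cyc#1{\langle #1 \rangle}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\B{\mathcal{B}}
\def\Gal{\operatorname{Gal}}
\def\End{\operatorname{End}}
\def\GSp{\operatorname{GSp}}
\def\Sp{\operatorname{Sp}}
\def\mult{\operatorname{mult}}
\def\rad{\operatorname{rad}}
\def\lcm{\operatorname{lcm}}
\def\Fil{\mathrm{Fil}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal bound for the image conductor]{The optimal bound for the image conductor of an abelian variety in terms of its adelic index}
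\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a $g$-dimensional principally polarized abelian variety $A$ over a number field $K$ has Galois image of finite index $I_A$ in $\GSp_{2g}(\hat\Z)$. Jones (for $g=1$) and Mayle (for $g\ge2$) bounded the level $m_A$ of this image linearly in $I_A$. We prove that $m_A\le 2(w_ge_K)^{1-1/g}\B_AI_A^{1/g}$, where $\B_A$ is the product of the bad and ramified primes, $w_g$ is an explicit constant, and $e_K$ is a divisor of $[K:\Q]$ that measures wild ramification. For every $g$ and every value of $e_K$, both the exponent and the constant are best possible. We also prove the sharp inequality between the level and the index of an open subgroup of $\Sp_{2g}(\hat\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $g$-dimensional principally polarized abelian variety $A$ over a number field $K$. The absolute Galois group $G_K$ acts on the torsion points of $A$ compatibly with the Weil pairing, which gives the \textit{adelic Galois representation}
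\[ \rho_A:G_K\to\GSp_{2g}(\hat\Z). \]
We refer to $\rho_A(G_K)$ as the \textit{Galois image} of $A$. By theorems of Serre \cite{Serre72,SerreIV}, it is open when $\End_{\overline K}(A)=\Z$ and $g$ is $2$, $6$, or odd. Hall \cite{Hall} found a criterion for openness that applies in every dimension.

An open Galois image has two basic invariants. One is its index $I_A\coloneqq[\GSp_{2g}(\hat\Z):\rho_A(G_K)]$. The other is its level, or \textit{image conductor}, which is the least positive integer $m_A$ such that $\rho_A(G_K)$ contains the kernel of reduction modulo $m_A$. Write $\B_A$ for the product of the rational primes that ramify in $K$ or lie below a prime of bad reduction of $A$. The best comparison of $m_A$ with $I_A$ that we know of in the literature is the following.

\begin{theorem}[Jones, 2020 \cite{Jones} for $g=1$; Mayle, 2022 \cite{Mayle} for $g\geq2$]\label{old}
If $A$ has open Galois image, then $m_A\le2\cdot\B_A\cdot I_A$ when $g\ne2$, and $m_A\le2\cdot\lcm(2,\B_A)\cdot I_A$ when $g=2$.
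\end{theorem}

We shall replace the index by its $g$th root. Put
\[ w_g\coloneqq\lcm\{n:\varphi(n)\le2g\}, \]
so that $w_1=12$, $w_2=120$, and $w_3=2520$. Let $e_K$ be the product, over all primes $\ell$, of the largest power of $\ell$ that divides the ramification index of every prime of $K$ above $\ell$. Then $e_K$ divides $[K:\Q]$, and $e_K=1$ if $K/\Q$ is tamely ramified.

\begin{theorem}\label{main}
Let $A/K$ be a principally polarized abelian variety of dimension $g\ge1$ with open Galois image, and put $W_A\coloneqq\gcd(I_A,w_ge_K)$. Then
\[ m_A\le2\cdot\B_A\cdot W_A^{1-1/g}\cdot I_A^{1/g}. \]
In particular, $m_A\le2(w_g[K:\Q])^{1-1/g}\,\B_A\,I_A^{1/g}$.
\end{theorem}

Since $W_A\le I_A$, this contains Theorem \ref{old}. It also removes the exception at $g=2$, which Mayle suggested might be refined. Our second theorem shows that the new bound is optimal in every dimension.

\begin{theorem}\label{sharp}
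Let $g,e\ge1$. There is a sequence of $g$-dimensional principally polarized abelian varieties $A_i/K_i$ with open Galois image such that $e_{K_i}=e$, $I_{A_i}\to\infty$, and
\[ \frac{m_{A_i}}{\B_{A_i}I_{A_i}^{1/g}}\longrightarrow2(w_ge)^{1-1/g}. \]
\end{theorem}

The exponent $1/g$ comes from the symplectic group, for which we prove the following.

\begin{theorem}\label{sp}
An open subgroup of $\Sp_{2g}(\hat\Z)$ of level $N$ has index at least $N^g$ if $g\ne2$, and at least $N^2/2$ if $g=2$. For each $g$, there are subgroups of arbitrarily large level whose index is asymptotic to this bound.
\end{theorem}

With its help, the constant $w_g$ can be removed in the semistable case.

\begin{corollary}\label{ss}
If $A/\Q$ is as in Theorem \ref{main} and is semistable, then $m_A\le2\B_AI_A^{1/g}$ when $g\ne2$, and $m_A\le2\B_A(2I_A)^{1/2}$ when $g=2$.
\end{corollary}

\begin{remark}
The field varies in Theorem \ref{sharp}. We make no claim of optimality over a fixed field, where one may expect $I_A$ to be bounded. On the other hand, any exponent below $1$ requires some dependence on $K$. Indeed, start with an $A/K$ for which $\rho_A$ is surjective; see \cite{GL} for $g=2$ and \cite{LSTX} for $g\ge3$. For even $n$, there is a Dirichlet character $\psi$ of order $n$ and conductor $2n\rad(n\B_A)$, as in \S\ref{sec-sharp}. The base change $A'$ of $A$ to the extension cut out by $\psi$ has Galois image $\ker(\psi\circ\mult)$. Hence $I_{A'}=n$ and $m_{A'}=2\B_{A'}I_{A'}$.
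\end{remark}

\begin{remark}
For $g=1$, Theorem \ref{sp} is classical (see \cite{MS}), and linear inequalities between level and index are a standard tool in subgroup growth \cite[\S6.1]{LS}. The idea of restricting to a Heisenberg subgroup goes back to Landazuri and Seitz \cite{LaS}. Bardestani, Karimianpour, Mallahi-Karai, and Salmasian \cite{BKMS} used it to show, for odd $\ell$, that a faithful representation of the adjoint Chevalley group of type $C_g$ over $\Z/\ell^n\Z$ has degree at least $\frac12(1-\ell^{-1})\ell^{gn}$. Working with orbits of pronilpotent subgroups instead lets us treat all primes at once, including $2$, without losing a constant at each. The division of the proof of Theorem \ref{main} into a group-theoretic and an arithmetic proposition follows \cite{Jones,Mayle}, although our propositions are different.
\end{remark}

\section{Notation and preliminaries}

\subsection{Notation}
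The letters $\ell$ and $p$ are reserved for primes, and $v_\ell$ is the $\ell$-adic valuation. Put $\alpha_\ell\coloneqq v_\ell(2\ell)$. The symplectic form is $\cyc{x,y}=x^\intercal\Omega y$, and $x_1,\dots,x_g,y_1,\dots,y_g$ is a symplectic basis, with $\cyc{x_i,y_i}=1$. The multiplier of a similitude $\gamma$ is $\mult(\gamma)$. The transvection along $v$ is $T_v:x\mapsto x+\cyc{v,x}v$. A vector of $\Z_\ell^{2g}$ is \textit{primitive} if it is nonzero modulo $\ell$, and $\Sp_{2g}(\Z_\ell)$ is transitive on such vectors.

For $n\ge0$, let
\[ \Gamma_{\ell,n}\subseteq\GSp_{2g}(\Z_\ell),\qquad S_{\ell,n}\subseteq\Sp_{2g}(\Z_\ell),\qquad Z_{\ell,n}\subseteq\Z_\ell^\times \]
be the kernels of reduction modulo $\ell^n$. We regard them as subgroups of the corresponding adelic groups, with trivial components away from $\ell$. For $n\ge1$, the $\ell$th power of an element of $\Gamma_{\ell,n}$ lies in $\Gamma_{\ell,n+1}$. All subgroups of profinite groups are closed, and all homomorphisms are continuous.

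\begin{lemma}\label{gen}
The group $S_{\ell,n}$ is topologically generated by the $T_v^{\ell^n}$ with $v$ primitive.
\end{lemma}
\begin{proof}
It is enough to see that the $T_v^{\ell^j}$ generate $S_{\ell,j}/S_{\ell,j+1}$ for all $j$. For $j=0$, this says that transvections generate $\Sp_{2g}(\F_\ell)$. For $j\ge1$, the map $1+\ell^jX\mapsto X\Omega^{-1}$ embeds the quotient in the space of symmetric matrices over $\F_\ell$. It sends $T_v^{\ell^j}$ to $vv^\intercal$, and these matrices span that space.
\end{proof}

\subsection{Conductor}\label{cond}
Let $G\subseteq\GSp_{2g}(\hat\Z)$ be open, and write $G(m)$ for its reduction modulo $m$. Define
\[ \beta_\ell\coloneqq\min\{j\ge0:\Gamma_{\ell,j}\subseteq G\}\quad\text{and}\quad n_\ell\coloneqq\min\{j\ge0:S_{\ell,j}\subseteq G\}. \]
The conductor of $G$ is $m_G=\prod\ell^{\beta_\ell}$, and the \textit{level} of $G\cap\Sp_{2g}(\hat\Z)$ is $\prod\ell^{n_\ell}$. The level of any open subgroup of $\Sp_{2g}(\hat\Z)$ or $\Sp_{2g}(\Z_\ell)$ is defined in the same way. We also put
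\[ b_\ell\coloneqq\max\{0,\beta_\ell-n_\ell-\alpha_\ell\}\quad\text{and}\quad\epsilon_\ell\coloneqq\begin{cases}1&\ell=2\text{ and }n_2\ge1,\\0&\text{otherwise.}\end{cases} \]

\begin{lemma}\label{crit}
If $s\ge n_\ell$ and $Z_{\ell,s}\subseteq\mult(G\cap\Gamma_{\ell,n_\ell})$, then $\beta_\ell\le s$. In particular, if $\gamma\in G\cap\Gamma_{\ell,n_\ell}$ and $\mult(\gamma)\in Z_{\ell,\alpha_\ell}$, then $\beta_\ell\le v_\ell(\mult(\gamma)-1)$.
\end{lemma}
\begin{proof}
Given $\delta\in\Gamma_{\ell,s}$, choose $\delta'\in G\cap\Gamma_{\ell,n_\ell}$ with the same multiplier. Then $\delta^{-1}\delta'\in S_{\ell,n_\ell}\subseteq G$, so $\delta\in G$. For the second statement, we may assume that $s=v_\ell(\mult(\gamma)-1)$ is finite. Then $s\ge n_\ell$, and $\mult(\gamma)$ topologically generates $Z_{\ell,s}$.
\end{proof}

\begin{lemma}\label{coprime}
Let $\mathbf G$ be $\GSp_{2g}$ or $\Sp_{2g}$, and let $G\subseteq\mathbf G(\hat\Z)$ be open. For any pro-$\ell$ subgroups $P_\ell\subseteq\mathbf G(\Z_\ell)$, one for each prime $\ell$, we have
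$[\mathbf G(\hat\Z):G]\ge\prod_\ell[P_\ell:P_\ell\cap G]$.
\end{lemma}
\begin{proof}
Put $P=\prod P_\ell$. The pronilpotent group $P\cap G$ is the product of its Sylow subgroups $P_\ell\cap G$. So the right side equals $[P:P\cap G]$.
\end{proof}

\subsection{Galois representations}
Let $\chi$ be the cyclotomic character, with $\ell$-adic component $\chi_\ell$. Then $\mult\circ\rho_A=\chi$. Let $F/\Q_\ell$ be finite, and let $G_F^u$ denote the ramification groups in the upper numbering of \cite[IV]{SerreLF}. Thus $G_F^0$ is the inertia group, and $G_F^u$ is pro-$\ell$ for $u>0$. If $F/\Q_\ell$ is unramified, then by \cite[IV \S4]{SerreLF},
\begin{equation}\label{cycram}
\chi_\ell(G_F^u)=Z_{\ell,u}\quad\text{for each integer }u\ge0.
\end{equation}

\begin{theorem}[Grothendieck, 1972 {\cite[\S\S2--5]{SGA7}}]\label{groth}
Let $A/F$ be an abelian variety, $p\ne\ell$, and $\sigma\in G_F^0$.
\begin{enumerate}
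\item The characteristic polynomial of $\sigma$ on the Tate module $T_p(A)$ lies in $\Z[X]$. The action is trivial if $A$ has good reduction, and unipotent if $A$ is semistable.
\item If $A$ is semistable, then $A[\ell]$ is an extension of an unramified module by the generic fiber of a finite flat group scheme over $\mathcal O_F$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Fontaine, 1985 {\cite[Th\'eor\`eme A]{Fontaine}}]\label{font}
Suppose that $F/\Q_\ell$ is unramified and $n\ge1$. If $u>n-1+\frac1{\ell-1}$, then $G_F^u$ acts trivially on the $\overline F$-points of every finite flat commutative group scheme over $\mathcal O_F$ that is killed by $\ell^n$. In particular, this holds for $u=n+\alpha_\ell-1$.
\end{theorem}

Note that the numbering in \cite{Fontaine} is shifted by one from ours.

\section{Symplectic groups}

In this section, we exhibit pro-$\ell$ subgroups of $\Sp_{2g}(\Z_\ell)$ that meet a subgroup of given level in a subgroup of large index. We then deduce Theorem \ref{sp}.

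\subsection{Index bound}
Let $V\subseteq\Z_\ell^{2g}$ be the span of the $x_i,y_i$ with $i<g$. For $v\in V$ and $z\in\Z_\ell$, define $u(v,z)\in\Sp_{2g}(\Z_\ell)$ by
\[ u(v,z)x=x+\cyc{x_g,x}v+\cyc{v,x}x_g+z\cyc{x_g,x}x_g. \]
These elements form a pro-$\ell$ group $U$, the \textit{Heisenberg group}, in which $u(0,1)=T_{x_g}$ and
\begin{equation}\label{law}
u(v,z)u(v',z')=u(v+v',z+z'+\cyc{v,v'}).
\end{equation}
Thus $u(v,z)^k=u(kv,kz)$, and the commutator of $u(v,z)$ and $u(v',z')$ is $u(0,2\cyc{v,v'})$.

\begin{lemma}\label{heis}
Let $H\subseteq\Sp_{2g}(\Z_\ell)$ be open of level $\ell^n$, where $n\ge1$. For a suitable symplectic basis, we have $u(0,z)\in H$ if and only if $\ell^n\mid z$. For this basis, the image $M$ of $U\cap H$ in $V$ satisfies $2\cyc{M,M}\subseteq\ell^n\Z_\ell$, and
\[ [U:U\cap H]=\ell^n[V:M]\ge\ell^{gn-(g-1)v_\ell(2)}. \]
\end{lemma}
\begin{proof}
By Lemma \ref{gen}, there is a primitive $v$ with $T_v^{\ell^{n-1}}\notin H$. Choose the basis so that $x_g=v$. This gives the first assertion, and the second follows on taking commutators. The Gram determinant of the lattice $M$, which has rank $2g-2$, therefore has valuation at least $(2g-2)(n-v_\ell(2))$. Up to a unit, this determinant is $[V:M]^2$.
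\end{proof}

\subsection{The prime 2}
For $\ell=2$, Lemma \ref{heis} falls short of $2^{gn}$ by a factor of $2^{g-1}$. We now recover this factor when $g\ge3$. This is not needed for Theorem \ref{main}.

Let $\ell=2$ and $h\coloneqq g-1\ge2$. If $h\ge3$, put $S^\circ\coloneqq\Sp(V)$. If $h=2$, let $S^\circ\subseteq\Sp(V)$ be the preimage of the alternating group $\mathfrak A_6\subseteq\mathfrak S_6\cong\Sp_4(\F_2)$.

\begin{lemma}\label{scirc}
The group $S^\circ$ is transitive on the primitive vectors of $V$, and every homomorphism $\phi:S^\circ\to\F_2$ is trivial.
\end{lemma}
\begin{proof}
When $h=2$, the stabilizer in $\Sp(V)$ of a primitive vector $v$ contains $T_v\notin S^\circ$. This gives the transitivity. By Lemma \ref{gen}, applied to $\Sp(V)$, the map $\phi$ kills $S_{2,2}$. By the proof of that lemma, $v\mapsto\phi(T_v^2)$ is then a quadratic form on $V/2V$. It is constant on nonzero vectors, and it has a nontrivial zero since $2h\ge3$. So it vanishes, and $\phi$ factors through one of the nonabelian simple groups $\mathfrak A_6$ or $\Sp_{2h}(\F_2)$ with $h\geq3$.
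\end{proof}

The group $\Sp(V)$ normalizes $U$. Put $J\coloneqq U\rtimes\Sp(V)$. The calculation at the end of the next proof is an explicit form of the familiar obstruction to splitting the metaplectic extension.

\begin{lemma}\label{meta}
Let $H$, $n$, and $M$ be as in Lemma \ref{heis}. If the image of $H\cap J$ in $\Sp(V)$ contains $S^\circ$, then $M=2^kV$ with $2k\ge n$.
\end{lemma}
\begin{proof}
The lattice $M$ is stable under $S^\circ$, so $M=2^kV$ for some $k$ by Lemma \ref{scirc}. Lemma \ref{heis} gives $2k+1\ge n$. Suppose for a contradiction that $n=2k+1$.

There is a function $c:V\to\Z/2^n\Z$ such that $U\cap H=\{u(2^kv,z):z\equiv c(v)\}$. By (\ref{law}),
\[ c(v+v')=c(v)+c(v')+2^{2k}\cyc{v,v'}. \]
An element $u(y,t)\gamma\in J$, with $\gamma\in\Sp(V)$, normalizes $U\cap H$ if and only if
\begin{equation}\label{norm}
c(\gamma v)=c(v)+2^{k+1}\cyc{y,\gamma v}\quad\text{for all }v\in V.
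\end{equation}
Hence $c\bmod2^{k+1}$ is $S^\circ$-invariant, and so is constant on primitive vectors. If $k=0$, then $c$ is a nonzero quadratic form on $V/2V$ that is constant on nonzero vectors, which is impossible. So $k\ge1$. Then $c\bmod2^{k+1}$ is additive, and hence zero.

Let $q:V\to\F_2$ be the quadratic form with polar form $\cyc{\cdot,\cdot}$ such that $q(x_i)=q(y_i)=1$ for $i\le h$. The function $c-2^{2k}q$ is additive and divisible by $2^{k+1}$, so it equals $2^{k+1}\cyc{y,\cdot}$ for some $y\in V$. After conjugating $H$ by $u(-y,0)$, we may assume that $c=2^{2k}q$. Condition (\ref{norm}) now reads
\begin{equation}\label{norm2}
\cyc{y,\gamma v}\equiv2^{k-1}(q(\gamma v)-q(v))\pmod{2^k}\quad\text{for all }v\in V.
\end{equation}

Let $\mathcal N$ be the normalizer of $U\cap H$ in $J$. Since $q\circ\gamma-q$ is linear, (\ref{norm2}) determines a unique $y$ modulo $2^kV$ for each $\gamma$. Thus $E\coloneqq\mathcal N/(U\cap H)$ is a central extension of $\Sp(V)$ by the cyclic group $C$ of order $2^n$ generated by $T_{x_g}$. The group $H\cap J$ provides a splitting over $S^\circ$. This splitting is unique by Lemma \ref{scirc}, so its image is normal in $E$. The quotient is a central extension of a group of order at most $2$ by $C$, and is therefore abelian. Consequently, there is a homomorphism
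\[ \phi:\mathcal N\to\Q/\Z\quad\text{with}\quad\phi(T_{x_g})=2^{-n}. \]

Put $\xi\coloneqq2^{k-1}x_g$, so that $\phi(T_\xi)=2^{2k-2-n}=1/8$, and consider
\[ \Sigma\coloneqq\{v+j\xi:v\in V\text{ primitive},\ j\in\Z_2,\ j\equiv1+q(v)\bmod2\}. \]
The element $u(y,t)\gamma$ sends $v+j\xi$ to $\gamma v+j\xi+\cyc{y,\gamma v}x_g$. So $\mathcal N$ preserves $\Sigma$, by (\ref{norm2}). It is transitive on $\Sigma$, because it surjects onto $\Sp(V)$ and contains $u(y,0)$ for all $y\in2^kV$. Moreover $x_1\in\Sigma$, and $T_{x_1}\in\mathcal N$ because it preserves $q$. Hence the $T_s$ with $s\in\Sigma$ lie in a single conjugacy class of $\mathcal N$, on which $\phi$ takes some value $\tau$. Now
\[ (T_{x_1}T_{y_1})^6=1\quad\text{and}\quad T_{x_1+x_2+\xi}\,T_{x_1-x_2+\xi}\,T_\xi^2=T_{x_1+2\xi}\,T_{x_1}\,T_{x_2}^2. \]
The second identity holds because, for pairwise orthogonal vectors $s_i$, the product of the $T_{s_i}$ depends only on $\sum s_is_i^\intercal$. Every vector occurring here, other than $\xi$, lies in $\Sigma$. Thus $12\tau=0$ and $2\tau=1/4$ in $\Q/\Z$, which is absurd.
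\end{proof}

\begin{proposition}\label{two}
Let $g\ge3$ and let $H\subseteq\Sp_{2g}(\Z_2)$ be open of level $2^n$. There is a pro-$2$ subgroup $P\subseteq\Sp_{2g}(\Z_2)$ with $[P:P\cap H]\ge2^{gn}$.
\end{proposition}
\begin{proof}
We may assume that $n\ge1$, and we induct on $g$. Choose a basis as in Lemma \ref{heis}, and let $R$ be the image of $H\cap J$ in $\Sp(V)$. If $R\supseteq S^\circ$, then Lemma \ref{meta} gives $[U:U\cap H]=2^{n+2kh}\ge2^{gn}$.

Suppose that $R\not\supseteq S^\circ$. We claim that some pro-$2$ subgroup $P'\subseteq\Sp(V)$ has $[P':P'\cap R]\ge2^h$. For $h\ge3$, this follows from the inductive hypothesis. If it failed for $h=2$, then $R$ would contain the square of every element of every pro-$2$ subgroup. So $R$ would contain $S_{2,1}$ by Lemma \ref{gen}, and its image in $\mathfrak S_6$ would contain the squares of all $4$-cycles. These generate $\mathfrak A_6$, so the claim holds. For $P\coloneqq UP'$, we obtain
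\[ [P:P\cap H]=[U:U\cap H][P':P'\cap R]\ge2^{gn-h}\cdot2^h.\qedhere \]
\end{proof}

\subsection{Extremal subgroups}\label{extremal}
Let $p$ be odd and $\Lambda=\Z_p^{2g}$. Let $\Lambda'$ be the lattice obtained on replacing the basis vectors $x_1,y_1$ by $p^{-1}x_1,py_1$, and let $Q_p$ be the stabilizer of $\Lambda'$ in $\GSp_{2g}(\Z_p)$. This group contains $\Gamma_{p,2}$ and all diagonal similitudes, but it does not contain $T_{y_1}^p$.

The lattice $\Lambda+\Lambda'$ corresponds to the line $\F_px_1$, so its orbit under $\Sp_{2g}(\Z_p)$ or $\GSp_{2g}(\Z_p)$ has $(p^{2g}-1)/(p-1)$ elements. An element that fixes it also fixes its dual $\Lambda\cap\Lambda'$. Such an element sends $\Lambda'$ to one of the $p$ lattices other than $\Lambda$ that lie strictly between these two, and the powers of $T_{y_1}^p$ reach them all. Hence
\begin{equation}\label{Qindex}
[\GSp_{2g}(\Z_p):Q_p]=[\Sp_{2g}(\Z_p):Q_p\cap\Sp_{2g}(\Z_p)]=p\cdot\frac{p^{2g}-1}{p-1}.
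\end{equation}

\begin{proof}[Proof of Theorem \ref{sp}]
Let $H$ be open of level $N$. Apply Lemma \ref{heis} to $H\cap\Sp_{2g}(\Z_\ell)$ for each $\ell\mid N$, using Proposition \ref{two} instead when $\ell=2$ and $g\ge3$. Lemma \ref{coprime} then gives the lower bound. The preimage of $Q_p$ in $\Sp_{2g}(\hat\Z)$ has level $p^2$ and index asymptotic to $p^{2g}$ as $p\to\infty$. When $g=2$, its intersection with the preimage of $\mathfrak A_6$ has level $2p^2$ and index asymptotic to $2p^4$.
\end{proof}

\section{Proof of Theorem \ref{main}, assuming two propositions}

Both propositions use the notation of \S\ref{cond}. The first, proved in \S\ref{sec-group}, holds for all open subgroups. The second, proved in \S\ref{sec-arith}, says that for a Galois image the exponents $\beta_\ell$ and $n_\ell$ are close.

\begin{proposition}\label{prop-1}
Let $G\subseteq\GSp_{2g}(\hat\Z)$ be open of index $I$. Then
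\begin{enumerate}
\item $I\ge\prod_\ell\ell^{gn_\ell+b_\ell-(g-1)\epsilon_\ell}$; and
\item $b_\ell+\epsilon_\ell\le v_\ell(I)$, unless $\ell=2$ and $\beta_2=n_2=1$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop-2}
Let $A/K$ be as in Theorem \ref{main}, and let $G$ be its Galois image.
\begin{enumerate}
\item If $\ell\nmid\B_A$, then $\beta_\ell\le n_\ell+\epsilon_\ell$.
\item For every $\ell$, we have $b_\ell+\epsilon_\ell\le v_\ell(w_ge_K)$.
\item If $K=\Q$ and $A$ is semistable, then $b_\ell=0$ for every $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For every prime $\ell$, we have
\begin{equation}\label{basic}
\beta_\ell-v_\ell(2\B_A)\le n_\ell+b_\ell.
\end{equation}
This follows from the definition of $b_\ell$ if $\ell\mid\B_A$, and from Proposition \ref{prop-2}(1) otherwise. We claim that
\begin{equation}\label{local}
g\bigl(\beta_\ell-v_\ell(2\B_A)\bigr)\le(g-1)v_\ell(W_A)+gn_\ell+b_\ell-(g-1)\epsilon_\ell.
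\end{equation}
If $\ell=2$ and $\beta_2=n_2=1$, then the left side is at most $0$ and the right side is positive. In every other case, Propositions \ref{prop-1}(2) and \ref{prop-2}(2) give $v_\ell(W_A)\ge b_\ell+\epsilon_\ell$. The right side is then at least $g(n_\ell+b_\ell)$, and (\ref{local}) follows from (\ref{basic}). Combining (\ref{local}) for all $\ell$ with Proposition \ref{prop-1}(1), we conclude that
\[ \Bigl(\frac{m_A}{2\B_A}\Bigr)^g\le W_A^{g-1}I_A.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{ss}]
Let $N$ be the level of $\rho_A(G_\Q)\cap\Sp_{2g}(\hat\Z)$, which has index $I_A$ in $\Sp_{2g}(\hat\Z)$. By (\ref{basic}) and Proposition \ref{prop-2}(3), $m_A$ divides $2\B_AN$. Now apply Theorem \ref{sp}.
\end{proof}

\section{Proof of Proposition \ref{prop-1}}\label{sec-group}

Fix $\ell$, and drop it from the subscripts of $\alpha,\beta,n,b,\epsilon$. Apply Lemma \ref{heis} to $G\cap\Sp_{2g}(\Z_\ell)$ if $n\ge1$, and take any symplectic basis if $n=0$. In both cases,
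\[ [U:U\cap G]\ge\ell^{gn-(g-1)\epsilon}. \]
For $t\in Z_{\ell,\alpha}$, let $d(t)$ be the similitude that fixes each $x_i$ and multiplies each $y_i$ by $t$. The group $D\coloneqq d(Z_{\ell,\alpha})$ normalizes $U$, so $P\coloneqq DU$ is a pro-$\ell$ group. The kernel of $\mult$ on $P$ is $U$.

Write $\mult(P\cap G)=Z_{\ell,s}$ with $s\ge\alpha$, and choose $\gamma\in P\cap G$ with $v_\ell(\mult(\gamma)-1)=s$. Modulo $\ell$, the element $\gamma$ agrees with an element of $U$, so $\gamma^\ell\in\Gamma_{\ell,1}$. Therefore $\gamma^{\ell^n}\in G\cap\Gamma_{\ell,n}$, which is also true when $n=0$. Lemma \ref{crit} gives $\beta\le s+n$, so $s-\alpha\ge b$. Hence
\[ [P:P\cap G]=\ell^{s-\alpha}[U:U\cap G]\ge\ell^{gn+b-(g-1)\epsilon}, \]
and (1) follows from Lemma \ref{coprime}.

For (2), note that $\Gamma_{\ell,1}$ is a normal pro-$\ell$ subgroup of $\GSp_{2g}(\hat\Z)$. So $i\coloneqq[\Gamma_{\ell,1}:\Gamma_{\ell,1}\cap G]$ is a power of $\ell$ that divides $I$, and it is enough to show that $i\ge\ell^{b+\epsilon}$. Suppose that $b\ge1$, and write $D\cap G=d(Z_{\ell,r})$ with $r\geq\alpha$. Lemma \ref{crit} gives $\beta\le\max\{r,n\}$. As $\beta>n$, we get $r\ge\beta$, whence
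\[ i\ge[D:D\cap G]\ge\ell^{\beta-\alpha}=\ell^{b+n}\ge\ell^{b+\epsilon}. \]
If $b=0$, only the case $\epsilon=1$ needs attention. There $\ell=2$ and, outside of the excluded case, $\beta\ge2$. So $\Gamma_{2,1}\not\subseteq G$ and $i\ge2$. \qed

\section{Proof of Proposition \ref{prop-2}}\label{sec-arith}

We again fix $\ell$ and drop the subscripts. In each part, we use inertia at one prime above $\ell$ to produce elements of $G\cap\Gamma_{\ell,n}$, and then apply Lemma \ref{crit}.

\subsection{Good primes}
Suppose that $\ell\nmid\B_A$, and let $F$ be the completion of $K$ at a prime above $\ell$. Put $s\coloneqq n+\epsilon$. By Theorem \ref{groth}(1), the group $G_F^s$ acts trivially on $T_p(A)$ for all $p\ne\ell$. It also acts trivially on $A[\ell^n]$. This is vacuous for $n=0$, and is Theorem \ref{font} for $n\ge1$. Thus $\rho_A(G_F^s)\subseteq G\cap\Gamma_{\ell,n}$. By (\ref{cycram}) and Lemma \ref{crit}, we have $\beta\le s$, which is (1).

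\subsection{Arbitrary primes}
Put $a\coloneqq v_\ell(w_g)$ and $t\coloneqq v_\ell(e_K)$. Choose a completion $F$ of $K$ above $\ell$ whose ramification index has valuation $t$. The wild inertia group of $F$ has index $\ell^t$ in that of $\Q_\ell$, and $\chi_\ell$ maps the latter onto $Z_{\ell,1}$. So the image of the former contains all $\ell^t$th powers in $Z_{\ell,\alpha}$. Choose $\sigma$ in the wild inertia group of $F$ with
\[ v_\ell(\chi_\ell(\sigma)-1)=\alpha+t. \]

Let $p\ne\ell$. A pro-$\ell$ group acts on $T_p(A)$ through a finite quotient, so $\sigma$ acts with some order $\ell^j$. It then has a primitive $\ell^j$th root of unity as an eigenvalue. By Theorem \ref{groth}(1), we have $\varphi(\ell^j)\le2g$, so $j\le a$. Thus $\rho_A(\sigma^{\ell^a})\in\Gamma_{\ell,0}$.

On $A[\ell]$, the element $\sigma$ is unipotent, so its order divides every power of $\ell$ that is at least $2g$. By the definition of $a$, we have $\ell^a(\ell-1)>2g$, and therefore $\ell^{a+1-\epsilon}>2g$. It follows that, for $k\coloneqq a+n-\epsilon$, the element $\sigma^{\ell^k}$ acts trivially on $A[\ell^n]$. Since $k\ge a$, we have $\rho_A(\sigma^{\ell^k})\in G\cap\Gamma_{\ell,n}$. Lemma \ref{crit} now gives
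\[ \beta\le\alpha+t+a+n-\epsilon. \]
This is (2) when $b\ge1$. When $b=0$, statement (2) holds because $w_g$ is even.

\subsection{Semistable primes}
Suppose that $K=\Q$ and $A$ is semistable. By (\ref{cycram}), there is a $\sigma\in G_{\Q_\ell}^\alpha$ with $v_\ell(\chi_\ell(\sigma)-1)=\alpha$. For $p\ne\ell$, its action on $T_p(A)$ is unipotent and of finite order, hence trivial. Theorem \ref{groth}(2) and the case $n=1$ of Theorem \ref{font} show that $(\sigma-1)^2$ kills $A[\ell]$. So $\rho_A(\sigma^\ell)\in\Gamma_{\ell,1}$, and $\rho_A(\sigma^{\ell^n})\in G\cap\Gamma_{\ell,n}$. By Lemma \ref{crit}, we have $\beta\le\alpha+n$, which is (3). \qed

\section{Abelian varieties with prescribed Galois image}

To prove Theorem \ref{sharp}, we must realize a given group as a Galois image while controlling ramification. We first construct local examples, and then globalize them. Let $\breve\Q_\ell$ be the completion of the maximal unramified extension of $\Q_\ell$.

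\subsection{Local construction}
Let $L/\breve\Q_\ell$ be finite. We use the following consequence of the Serre--Tate theorem \cite[Theorem 1.2.1]{Katz} and the classification of $\ell$-divisible groups up to isogeny \cite{CF}, \cite[Corollary 2.2.6]{Kisin}, which is valid for all $\ell$. After inverting $\ell$ in the groups of homomorphisms, taking the special fiber and the Hodge filtration is an equivalence, compatible with duality,
\begin{equation}\label{equiv}
\{\text{formal abelian schemes over }\mathcal O_L\}\ \xrightarrow{\ \sim\ }\ \{(B_0,\Fil)\}.
\end{equation}
Here $B_0$ is an abelian variety over $\overline\F_\ell$, and $\Fil\subseteq H^1_{\mathrm{cris}}(B_0)\otimes L$ is a subspace that defines a weakly admissible filtration with jumps in $\{0,1\}$. The method of lifting and descent used below follows Volkov \cite{Volkov}, who treated tame actions; see also Philip \cite{Philip} on the realization of finite monodromy groups.

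\begin{lemma}\label{loc}
Let $F_1/\breve\Q_\ell$ be finite, and let $L/F_1$ be cyclic of degree $\ell^a\ge3$. There are a finite extension $F/F_1$ of degree prime to $\ell$ and a principally polarized abelian variety $B/F$ of dimension $\varphi(\ell^a)/2$ with the following property. For $p\ne\ell$, the group $G_F$ acts on $T_p(B)$ through $\Gal(L/F_1)$, and the characteristic polynomial of a generator is the $\ell^a$th cyclotomic polynomial.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $\ell^a$th root of unity, and let $\Psi$ be the minimal polynomial of $\zeta+\zeta^{-1}$. The different of $\Z[\zeta]$ is generated by the purely imaginary number $\delta=(\zeta-\zeta^{-1})\Psi'(\zeta+\zeta^{-1})$. So $\operatorname{Tr}(x\bar y/\delta)$ is a unimodular alternating form on $\Z[\zeta]$, and it is a Riemann form for a suitable CM type. Reducing the resulting CM abelian variety, we get a principally polarized $B_0/\overline\F_\ell$ of dimension $\varphi(\ell^a)/2$ with an action of $\Z[\zeta]$, such that $\zeta$ preserves the polarization.

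The isocrystal $\mathbb D\coloneqq H^1_{\mathrm{cris}}(B_0)[1/\ell]$ has dimension one over the field $\breve\Q_\ell(\zeta)$. So it has a single slope, which must be $1/2$. By the Dieudonn\'e--Manin theorem, all of its sub-isocrystals are defined over the $\Q_{\ell^2}$-structure $\mathbb D_0\subseteq\mathbb D$ on which the square of Frobenius equals $\ell$.

Let $\sigma$ generate $\Gal(L/F_1)$. By Hilbert's Theorem 90, the fixed vectors of $\zeta^*\otimes\sigma$ form a symplectic $F_1$-structure on $\mathbb D_L$. Fix a symplectic basis of it. Let $L_0\subseteq L$ be generated over $\Q_{\ell^2}$ by the coordinates of this basis with respect to a basis of $\mathbb D_0$. Let $\Fil\subseteq\mathbb D_L$ be the Lagrangian given, in our symplectic basis, by the graph of a symmetric matrix over $F_1$ whose entries on and above the diagonal are algebraically independent over $L_0$. Such entries exist. Indeed, the elements of $L$ algebraic over a finitely generated extension of $\Q_\ell$ form a countable union of compact sets, which cannot contain $F_1$ by Baire's theorem.

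Let $\mathbb D'\subseteq\mathbb D$ be a sub-isocrystal. The Lagrangians that meet $\mathbb D'_L$ in dimension greater than $\frac12\dim\mathbb D'$ form a closed subvariety of the Lagrangian Grassmannian, defined over $L_0$. It is a proper subvariety, since it cannot contain two complementary Lagrangians. So it does not contain $\Fil$. This shows that $\Fil$ is weakly admissible.

Let $B_1$ correspond to $(B_0,\Fil)$ under (\ref{equiv}). As $\Fil$ is Lagrangian, an $\ell$-power multiple of the polarization lifts. Hence $B_1$ is algebraizable and has a polarization of $\ell$-power degree. As $\Fil$ is stable under $\zeta^*\otimes\sigma$, each $\zeta^j$ lifts to a quasi-isogeny $f_j:B_1\to{}^{\sigma^j}B_1$ that is an isomorphism away from $\ell$. The $f_j$ respect the polarizations and satisfy the cocycle condition, since this is so on special fibers. They therefore extend the action of $G_L$ on $T_\ell(B_1)\otimes\Q_\ell$ to an action of $G_{F_1}$ by similitudes with multiplier $\chi_\ell$.

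The image of this action is a compact $\ell$-adic group. Let $F/F_1$ correspond to one of its Sylow pro-$\ell$ subgroups, so that $[F:F_1]$ is finite and prime to $\ell$. Take a $G_F$-stable lattice $\Lambda$ that is maximal subject to $\Lambda\subseteq\Lambda^\vee$. Then $\Lambda=\Lambda^\vee$, for otherwise we could enlarge $\Lambda$ by a fixed element of order $\ell$ in $\Lambda^\vee/\Lambda$. The abelian variety over $LF$ that corresponds to $\Lambda$ is principally polarized, and on it the $f_j$ are isomorphisms. So it descends to a principally polarized $B/F$. On $T_p(B)=T_p(B_0)$, any element of $G_F$ that lifts $\sigma^j$ acts as $\zeta^{-j}$.
\end{proof}

\subsection{Globalization}
We need two more known results. Density of subsets of $\mathbb P^r(\Q)$ is measured by height.

\begin{theorem}[Moret-Bailly, 1989 {\cite[Th\'eor\`eme 1.3]{MB}}]\label{mb}
Let $C/\Q$ be a smooth geometrically connected curve, $F/\Q_p$ a finite Galois extension, and $O\subseteq C(F)$ a nonempty, open, Galois-stable set. Then $C$ has a closed point all of whose $\overline\Q_p$-points lie in $O$.
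\end{theorem}

\begin{theorem}[Zywina {\cite[Theorem 1.1]{Zywina}}]\label{zyw}
Let $\mathcal R$ be an abelian scheme of positive relative dimension over a nonempty open $\mathcal U\subseteq\mathbb P^r_\Q$, where $r\ge1$. For $u$ in a subset of $\mathcal U(\Q)$ of density one, the adelic Galois image of $\mathcal R_u$ has uniformly bounded index in the adelic image of $\pi_1(\mathcal U)$.
\end{theorem}

\begin{proposition}\label{glob}
Let $G\subseteq\GSp_{2g}(\hat\Z)$ be open, with $\mult(G)=\hat\Z^\times$ and $-1\notin G$. Fix $e\ge1$ and a prime $p$. Suppose that for every prime $\ell$ there is a $g$-dimensional principally polarized abelian variety $B_\ell$, over a finite extension $F_\ell/\breve\Q_\ell$, such that
\begin{enumerate}
\item the Galois image of $B_\ell$ lies in a conjugate of $G$;
\item $v_\ell([F_\ell:\breve\Q_\ell])\le v_\ell(e)$; and
\item $F_p=\breve\Q_p$ and $B_p$ has good reduction.
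\end{enumerate}
Then $G$ is the Galois image of a principally polarized abelian variety $A$ over a number field $K$ with $e_K\mid e$ and $p\nmid\B_A$.
\end{proposition}
\begin{proof}
Put $H\coloneqq G\cap\Sp_{2g}(\hat\Z)$.

\textit{Step 1: A moduli space.} For a multiple $m\ge3$ of $m_G$, consider the moduli scheme over $\Q$ of principally polarized abelian varieties $B$ with a symplectic similitude $(\Z/m\Z)^{2g}\cong B[m]$. Let $Y_m$ be the dense open subscheme on which the polarized variety has no geometric automorphisms other than $\pm1$. It is smooth and quasi-projective. The group $\GSp_{2g}(\Z/m\Z)$ permutes its geometric components transitively, with stabilizer $\Sp_{2g}(\Z/m\Z)$. Since $-1\notin G$, the action of $G(m)$ is free. So the universal family descends to a family $\mathcal A$ over $X\coloneqq Y_m/G(m)$. The variety $X$ is smooth, geometrically connected, and independent of $m$. The arithmetic and geometric monodromy groups of $\mathcal A$ are $G$ and $H$.

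Call a closed point of $X_{\Q_\ell}$ \textit{admissible} if the ramification index of its residue field has $\ell$-adic valuation at most $v_\ell(e)$. When $\ell=p$, we require in addition that this field be unramified and that the fiber of $\mathcal A$ have good reduction.

Admissible points exist for every $\ell$. To see this, consider the smooth $F_\ell$-variety that classifies principally polarized $B$ with a similitude $B_\ell[m]\cong B[m]$. Every neighborhood of its $F_\ell$-point $B_\ell$ contains a $B$ with no automorphisms other than $\pm1$. By (1), such a $B$ gives a point of $X(F_\ell)$. The subfield of $F_\ell$ algebraic over $\Q_\ell$ is dense and henselian, so this point can be approximated by points of $X(F_\ell)$ that are algebraic over $\Q_\ell$. As good reduction is an open condition, (2) and (3) show that we obtain an admissible point.

\textit{Step 2: A curve.} There is a smooth geometrically connected curve $C\subseteq X$ over $\Q$ on which $\mathcal A$ still has geometric monodromy $H$, and which has an admissible point $c_\ell$ for every $\ell$, of degree bounded independently of $\ell$.

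Indeed, fix a closed point $x_0\in X$. If $\ell\nmid p\deg x_0$, then some point of $X_{\Q_\ell}$ above $x_0$ has degree prime to $\ell$, and so is admissible. If $g=1$, take $C=X$. Otherwise, intersect $X$ with $\dim X-1$ hypersurfaces of a fixed large degree that pass through $x_0$. By Bertini's theorem and \cite[Theorem 1.1]{FL}, a general such intersection is a smooth geometrically connected curve whose geometric fundamental group surjects onto that of $X$. For $\ell\mid p\deg x_0$, we can choose the hypersurfaces over $\Q_\ell$ to meet $X$ transversally at a given admissible point. By the implicit function theorem, all nearby intersections have admissible points too. Weak approximation for the coefficients of the hypersurfaces now gives $C$.

\textit{Step 3: A linear system.} Let $F$ be the residue field of $c_p$, and let $O\subseteq C(F)$ be the set of points of good reduction. Apply Theorem \ref{mb} repeatedly, each time removing the points already found. This gives a reduced divisor $\Delta_0$ on $C$, all of whose $\overline\Q_p$-points lie in $O$, of degree
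\[ d\ge2\operatorname{genus}(\overline C)+\max_\ell\deg c_\ell+3. \]
Here $\overline C$ is the smooth completion of $C$. In the complete linear system $|\Delta_0|$ on $\overline C$, which is a projective space over $\Q$, let $\mathcal U$ be the open set of reduced divisors supported on $C$. Consider these conditions on $\Delta\in\mathcal U(\Q)$:
\begin{enumerate}
\item[(a)] all $\overline\Q_p$-points of $\Delta$ lie in $O$;
\item[(b)] $\Delta_{\Q_\ell}$ contains an admissible point for each $\ell\mid d$ with $\ell\ne p$.
\end{enumerate}
They are open conditions at finitely many primes. They can be met locally: by $\Delta_0$ at $p$, and at $\ell$ by adding $c_\ell$ to a general member of the base point free system $|\Delta_0-c_\ell|$. So they hold on a set of positive lower density.

\textit{Step 4: Specialization.} We claim that, for $\Delta$ in a set of density one, $\Delta$ is a single closed point and the fiber of $\mathcal A$ over it has Galois image $G$. This will finish the proof. Indeed, choose such a $\Delta$ that satisfies (a) and (b), with residue field $K$ and fiber $A$. Then $p\nmid\B_A$ by (a). Since $e_K$ divides $d=[K:\Q]$, conditions (a) and (b) give $e_K\mid e$.

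Let $\mathcal D\to\mathcal U$ be the universal divisor, which is finite \'etale of degree $d$. It is open in a projective bundle over $C$, so the pullback $\mathcal A_{\mathcal D}$ has monodromy $G$. As in the proof of \cite[Theorem 1.2]{Zywina}, we apply Theorem \ref{zyw} to the Weil restriction of $\mathcal A_{\mathcal D}$ to $\mathcal U$. Its Tate module at $\Delta$ is the sum of those of the $\mathcal A_x$, for $x\in\Delta(\overline\Q)$. Passing to the stabilizer of one summand, we see that the Galois image $G_x$ of $\mathcal A_x/\Q(x)$ has bounded index in $G$, for $\Delta$ in a set of density one. By Theorem \ref{sp}, there is a single multiple $m\ge3$ of $m_G$ that is divisible by the levels of all these groups $G_x\cap\Sp_{2g}(\hat\Z)$.

Let $\Pi$ and $\Pi_0$ be the arithmetic and geometric monodromy groups of the finite cover $\mathcal D\times_XY_m\to\mathcal U$. Fix a geometric component $Y^0$ of $C\times_XY_m$, and let $\Xi$ be the set of points of $Y^0$ above $\Delta$. By Step 2, $\Xi$ consists of $d$ blocks, one above each point of $\Delta$, and each block is an $H(m)$-torsor. Consider the triples $(\Delta,y,y')$ in which $y,y'\in Y^0$ lie above distinct points of $\Delta$. They form an open subset of a projective bundle over an open subset of $Y^0\times Y^0$, and hence an irreducible variety. So $\Pi_0$ is transitive on ordered pairs of points of $\Xi$ that lie in distinct blocks.

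In particular, $\Pi_0$ is doubly transitive on the $d\ge3$ blocks, so its commutator subgroup moves some point to another block. As this subgroup is normal, any two points in distinct blocks lie in the same orbit of it. So it is transitive on $\Xi$.

By Hilbert's irreducibility theorem \cite[\S\S9, 13]{SerreMW}, specialization maps $G_\Q$ onto $\Pi$ for $\Delta$ in a set of density one. For such $\Delta$, the group $G_{\Q^{\mathrm{ab}}}$ maps onto $[\Pi,\Pi]$, and it preserves $\Xi$ because $Y^0$ is defined over a cyclotomic field. Thus it is transitive on $\Xi$. Transitivity on the blocks shows that $\Delta$ is a closed point with $\Q(x)\cap\Q^{\mathrm{ab}}=\Q$, so $\mult(G_x)=\hat\Z^\times$. Transitivity within the block above $x$ shows that $G_x\cap\Sp_{2g}(\hat\Z)$ surjects onto $H(m)$. By the choice of $m$, this group equals $H$. Hence $G_x=G$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}

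Put $W\coloneqq w_ge$, and let $p$ be any of the infinitely many primes with $p\equiv1+W\pmod{W^2}$. The subgroup $\mu_W\subseteq\F_p^\times$ of order $W$ is then a direct factor. Let $\theta:\F_p^\times\to\mu_W$ be the projection. As $W$ is even, $\theta(-1)=-1$. In the notation of \S\ref{extremal}, let $\kappa:Q_p\to\F_p^\times$ give the action on $(\Lambda+\Lambda')/\Lambda$. On a diagonal matrix, $\kappa$ is the eigenvalue on $x_1$, reduced modulo $p$.

For a character $\psi:\hat\Z^\times\to\mu_W$ whose conductor $f_\psi$ is prime to $p$, define
\[ G_\psi\coloneqq\{\gamma\in\GSp_{2g}(\hat\Z):\gamma_p\in Q_p\text{ and }\theta(\kappa(\gamma_p))=\psi(\mult(\gamma))\}, \]
where $\gamma_p$ is the $p$-adic component of $\gamma$. Then $-1\notin G_\psi$. Since $\theta\circ\kappa$ maps $Q_p\cap\Sp_{2g}(\Z_p)$ onto $\mu_W$, we have $\mult(G_\psi)=\hat\Z^\times$. For this group, $\beta_p=2$, while $n_\ell=0$ and $\beta_\ell=v_\ell(f_\psi)$ for $\ell\ne p$. With (\ref{Qindex}), this gives
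\begin{equation}\label{Gpsi}
m_{G_\psi}=p^2f_\psi\quad\text{and}\quad[\GSp_{2g}(\hat\Z):G_\psi]=Wp\cdot\frac{p^{2g}-1}{p-1}.
\end{equation}

We take $\psi=\prod_{\ell\mid W}\psi_\ell$, where $\psi_\ell:\Z_\ell^\times\to\mu_W$ has order $\ell^{v_\ell(W)}$ and is trivial on roots of unity. The conductor of $\psi_\ell$ is $\ell^{\alpha_\ell+v_\ell(W)}$, so $f_\psi=2W\rad(W)$.

Let us check the local hypotheses of Proposition \ref{glob} for $G_\psi$. For (1), it suffices that $G_{F_\ell}$ act diagonally on $T_p(B_\ell)$ in a symplectic basis, and that its character on $x_1$ reduce to $\psi\circ\chi$. For $\ell=p$, the character $\psi\circ\chi$ is trivial. We take $B_p=E^g$, where $E/\breve\Q_p$ is the canonical lift of an ordinary elliptic curve, so that $T_p(E)\cong\Z_p\oplus\Z_p(1)$.

Now let $\ell\ne p$, and put $a=v_\ell(w_g)$ and $t=v_\ell(e)$. The character $\psi\circ\chi$ cuts out a cyclic extension $L/\breve\Q_\ell$ of degree $\ell^{a+t}$. Let $F_1$ be its subextension of degree $\ell^t$. If $a=0$, take $F_\ell=F_1=L$ and any $B_\ell$ with good reduction. If $a\ge1$, then $\ell^a\ge3$ because $4\mid w_g$, so Lemma \ref{loc} provides $B/F_\ell$ of dimension $\varphi(\ell^a)/2\le g$. Since $p\equiv1\pmod{\ell^a}$, the module $T_p(B)$ is a direct sum of eigenlines, one for each faithful character of $\Gal(L/F_1)$. The Weil pairing matches each character with its inverse. One of these characters reduces to $\psi\circ\chi$, and we take $x_1$ on its eigenline. Let $B_\ell$ be the product of $B$ with $g-\dim B$ elliptic curves of good reduction.

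Proposition \ref{glob} now gives $A/K$ with Galois image $G_\psi$, such that $e_K\mid e$ and $p\nmid\B_A$. For $\ell\mid W$, we have $b_\ell=v_\ell(W)$. So $W\mid w_ge_K$ by Proposition \ref{prop-2}(2), and hence $e_K=e$.

We have no control over the remaining primes dividing $\B_A$, so we twist to make them divide the conductor. Let $r$ be the product of the primes that divide $\B_A$ but not $W$. It is odd and prime to $p$. Let $\eta$ be the Jacobi symbol modulo $r$, and let $A'/K$ be the twist of $A$ by $\eta\circ\chi$. Then $\B_{A'}$ divides $r\rad(W)$. The automorphism $\gamma\mapsto\eta(\mult(\gamma))\gamma$ of $\GSp_{2g}(\hat\Z)$ carries $G_\psi$ onto $G_{\psi\eta}$, which is therefore the Galois image of $A'$. By (\ref{Gpsi}),
\[ m_{A'}=2p^2Wr\rad(W)\ge2\B_{A'}Wp^2\quad\text{and}\quad Wp^{2g}\le I_{A'}\le\frac{Wp^{2g}}{1-1/p}. \]
Together with Theorem \ref{main}, this yields
\[ 2W^{1-1/g}\Bigl(1-\frac1p\Bigr)^{1/g}\le\frac{m_{A'}}{\B_{A'}I_{A'}^{1/g}}\le2W^{1-1/g}. \]
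The theorem follows on letting $p\to\infty$. \qed

\end{document}
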